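\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Homomesy in Minuscule Posets via Shortest Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rush and Wang proved that two statistics on the order ideals of a minuscule poset have the same mean on every orbit of the Fon-Der-Flaass action: the number of elements with a given label, and the number of maximal elements. We give a short proof from textbook facts about roots and weights. It uses no reduced words, fully commutative elements, toggles, or classification.

The weights of a minuscule representation are the shortest vectors in a coset of the root lattice. Since distinct simple roots never meet at an acute angle, these vectors are closed under coordinatewise maximum and minimum. This closure property supplies the minuscule poset, its labeling, and the control we need over the action. Each homomesy is then a telescoping sum.
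\end{abstract}

\maketitle

\section{Introduction}

The list of minuscule posets is short enough that a statement about them can often be checked family by family. A uniform proof explains more, but it usually brings with it a good deal of Coxeter theory. The Fon-Der-Flaass action \cite{FDF}, also called rowmotion, is a case in point. Propp and Roby \cite{Propp} found that, in a product of two chains, order ideal cardinality and antichain cardinality each have the same mean on every orbit. Rush and Wang \cite{RW} extended this uniformly to all minuscule posets. Their proof rests on Stembridge's theory of heaps of fully commutative elements \cite{Stembridge, Stembridge2} and on a theorem of Rush and Shi \cite{RS} matching products of toggles with simple reflections. The later uniform proof of the antichain theorem by Rush \cite{Rush} has the same foundation. The stronger results of Hopkins \cite{Hopkins}, Okada \cite{Okada}, and Defant, Hopkins, Poznanovi\'c, and Propp \cite{DHPP} involve case-by-case arguments.

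The purpose of this article is to replace that foundation by a single inequality between lengths of vectors. The resulting proof is uniform, and it assumes nothing about minuscule posets, not even that the weights form a distributive lattice.

Let $P$ be a finite poset, and let $J(P)$ be its lattice of order ideals. An order ideal $I$ is determined by the antichain $\max I$ of its maximal elements, and also by the antichain $\min (P \setminus I)$. The \textit{Fon-Der-Flaass action} is the permutation $\Psi$ of $J(P)$ defined by
\[
\max \Psi(I) = \min (P \setminus I).
\]

Let $\mathfrak{g}$ be a complex simple Lie algebra with Weyl group $W$, simple roots $\alpha_1, \ldots, \alpha_t$, and fundamental weights $\omega_1, \ldots, \omega_t$. An irreducible representation $V$ of highest weight $\lambda$ is \textit{minuscule} if its set of weights is the single orbit $W\lambda$. Write $\mu \leq \nu$ if $\mu - \nu$ is a sum of simple roots. As we shall see, this order makes $W\lambda$ a distributive lattice. Its join-irreducible elements form the \textit{minuscule poset} $P_{\lambda}$. Each $p \in P_{\lambda}$ covers exactly one weight $p_*$, and $\alpha(p) := p_* - p$ is a simple root, the \textit{label} of $p$. The labeled poset is the \textit{minuscule heap} of $V$. (Remark~\ref{words} checks that the construction of the heap from a word, also used in \cite{RW}, gives the same object.)

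\begin{df}[Propp--Roby \cite{Propp}]
A real function on a finite set is \textit{$c$-mesic} with respect to a permutation of that set if its mean on every orbit is $c$. It is \textit{homomesic} if it is $c$-mesic for some $c$.
\end{df}

We prove the following three results of \cite{RW}. In each, $P_{\lambda}$ is the minuscule heap of a minuscule $\mathfrak{g}$-representation of highest weight $\lambda$, and the permutation is $\Psi$.

\begin{thm} \label{mainorder}
For $1 \leq i \leq t$, let $f^i(I)$ be the number of elements of $I \in J(P_{\lambda})$ labeled $\alpha_i$. Then $f^i$ is $c$-mesic with $c = 2 \frac{(\lambda, \omega_i)}{(\alpha_i, \alpha_i)}$.
\end{thm}

\begin{cor} \label{cororder}
If all roots of $\mathfrak{g}$ have the same length $\Omega$, and $\rho$ is half the sum of the positive roots, then $I \mapsto |I|$ is $c$-mesic with $c = 2 \frac{(\lambda, \rho)}{\Omega^2}$.
\end{cor}

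\begin{thm} \label{mainanti}
If all roots of $\mathfrak{g}$ have the same length $\Omega$, then $I \mapsto |\max I|$ is $c$-mesic with $c = 2 \frac{(\lambda, \lambda)}{\Omega^2}$.
\end{thm}

\begin{rem}
With no hypothesis on root lengths, the proof shows that
\[
G(I) := \frac{1}{2} \sum_{p \in \max I} (\alpha(p), \alpha(p))
\]
is $(\lambda, \lambda)$-mesic. Theorem~\ref{mainanti} is the simply laced case.
\end{rem}

The idea is easily seen for $\mathfrak{g} = \mathfrak{sl}_n$ and $V = \wedge^k \mathbb{C}^n$, where $P_{\lambda} = [k] \times [n-k]$. The weights are represented by the $0$--$1$ vectors with $k$ ones, and these are the shortest integer vectors with coordinate sum $k$. Draw an integer vector as the graph of its partial sums. When two such graphs are replaced by their upper and lower envelopes, the total squared length of the two vectors does not increase. So the envelopes of two shortest vectors are again shortest, and we recover the familiar lattice of paths in a rectangle.

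In general, coordinates in the basis of simple roots take the place of partial sums, and the same inequality holds. We obtain an isomorphism $\phi \colon J(P_{\lambda}) \to W\lambda$ under which the $f^i$ are coordinates, so that
\begin{equation} \label{max}
f^i(I \cup I') = \max \{ f^i(I), f^i(I') \}.
\end{equation}
Now let $\eta(I)$ be the sum of the fundamental weights attached to the labels of $\max I$, and set $H(I) := (\phi(I), \eta(I))$. From \eqref{max} and the covering relations of $W\lambda$, a few lines give
\[
\phi(I) = \eta(\Psi(I)) - \eta(I), \qquad (\lambda, \lambda) - G(\Psi(I)) = H(\Psi(I)) - H(I).
\]
The right-hand sides sum to zero over an orbit, and the theorems follow.

In section 2, we construct the lattice $W\lambda$ and the minuscule heap from shortest vectors. In section 3, we prove the two identities and deduce Theorems~\ref{mainorder} and \ref{mainanti}. Section 4 records the sources of the ideas.

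\section{Minuscule Posets}

Let $E$ be the real span of the roots of $\mathfrak{g}$, with the inner product $(\cdot, \cdot)$ induced by the Killing form, and let $Q \subset E$ be the root lattice. For a root $\beta$, put $\beta^{\vee} := 2\beta / (\beta, \beta)$. The fundamental weights satisfy $(\omega_i, \alpha_j^{\vee}) = \delta_{ij}$, and their sum is $\rho$. Fix a minuscule representation $V$ of highest weight $\lambda$. We use the following standard facts. The first three are in Humphreys \cite[\S\S 9.2, 10.1, 13.1, 20.2, 21.3]{Humphreys}, and the last is Birkhoff's theorem \cite[\S 3.4]{Stanley}.

\begin{enumerate}[label=(F\arabic*)]
\item The simple roots form a basis of $E$ and of $Q$, and $(\alpha_i, \alpha_j) \leq 0$ for $i \neq j$.
\item The group $W$ is generated by the isometries $s_{\beta} \colon \mu \mapsto \mu - (\mu, \beta^{\vee}) \beta$. For $\mu \in \lambda + Q$ and any root $\beta$, the number $(\mu, \beta^{\vee})$ is an integer. In particular, $W$ preserves $\lambda + Q$.
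\item Every weight $\mu$ of $V$ is $\lambda$ minus a sum of simple roots. If $\beta$ is a root with $(\mu, \beta) > 0$, then $\mu - \beta$ is also a weight of $V$.
\item If $L$ is a finite distributive lattice and $P$ is its poset of join-irreducible elements, then $I \mapsto \bigvee I$ is a lattice isomorphism $J(P) \to L$.
\end{enumerate}

We begin with the classical description of $W\lambda$ by lengths, and include its proof. For $\mu \in E$ and a root $\beta$, we have
\begin{equation} \label{length}
\|\mu - \beta\|^2 = \|\mu\|^2 + (\beta, \beta) \bigl( 1 - (\mu, \beta^{\vee}) \bigr).
\end{equation}

\begin{lem} \label{shortest}
The orbit $W\lambda$ is the set of shortest vectors in $\lambda + Q$. For $\mu \in W\lambda$ and any root $\beta$, we have $(\mu, \beta^{\vee}) \in \{-1, 0, 1\}$.
\end{lem}

\begin{proof}
The shortest vectors of the discrete set $\lambda + Q$ form a nonempty union of $W$-orbits. Let $X$ be any one of these orbits. If $(\mu, \beta^{\vee}) \geq 2$, then $\mu - \beta$ is shorter than $\mu$ by \eqref{length}. This is impossible for $\mu \in X$ by minimality. It is impossible for $\mu \in W\lambda$ because $\mu - \beta$ would lie in $W\lambda$ by (F3). As $-\beta$ is also a root, the second assertion follows. Moreover, for $\mu$ in either orbit,
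\begin{equation} \label{step}
(\mu, \beta) > 0 \quad \Longrightarrow \quad \mu - \beta = s_{\beta}(\mu).
\end{equation}

Choose $\mu \in W\lambda$ and $\nu \in X$ so that the integers $k_i$ in $\mu - \nu = \sum_i k_i \alpha_i$ have $\sum_i |k_i|$ as small as possible. Suppose $\mu \neq \nu$. Then $\sum_i k_i (\mu - \nu, \alpha_i) = \|\mu - \nu\|^2 > 0$, so some term of this sum is positive. For that $i$, the root $\beta := \operatorname{sgn}(k_i) \alpha_i$ satisfies $(\mu, \beta) > 0$ or $(\nu, -\beta) > 0$. By \eqref{step}, we may replace $\mu$ by $\mu - \beta \in W\lambda$, or $\nu$ by $\nu + \beta \in X$. Either replacement lowers $\sum_i |k_i|$, a contradiction. Hence $\mu = \nu$ and $X = W\lambda$.
\end{proof}

Give each $\mu \in \lambda + Q$ integer coordinates $x_1(\mu), \ldots, x_t(\mu)$ by writing
\[
\mu = \lambda - \sum_i x_i(\mu) \alpha_i.
\]
Our partial order is the coordinatewise one. Thus $\lambda + Q$ is a distributive lattice, in which $\mu \vee \nu$ and $\mu \wedge \nu$ are the coordinatewise maximum and minimum. In particular,
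\begin{equation} \label{valuation}
(\mu \vee \nu) + (\mu \wedge \nu) = \mu + \nu.
\end{equation}
The next proposition is the heart of the proof.

\begin{prop} \label{lattice}
The set $W\lambda$ is closed under $\vee$ and $\wedge$. Hence it is a distributive lattice, with least element $\lambda$.
\end{prop}

\begin{proof}
Let $\mu, \nu \in W\lambda$, and put $\kappa := \mu \wedge \nu$. Then $\mu = \kappa - \gamma$, $\nu = \kappa - \delta$, and $\mu \vee \nu = \kappa - \gamma - \delta$, where $\gamma$ and $\delta$ are nonnegative combinations of disjoint sets of simple roots. Expanding and using (F1), we get
\[
\|\mu \vee \nu\|^2 + \|\mu \wedge \nu\|^2 - \|\mu\|^2 - \|\nu\|^2 = 2 (\gamma, \delta) \leq 0.
\]
Since $\mu$ and $\nu$ are shortest in $\lambda + Q$, so are $\mu \vee \nu$ and $\mu \wedge \nu$. By Lemma~\ref{shortest}, they lie in $W\lambda$. The least element is $\lambda$ by (F3).
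\end{proof}

\begin{prop} \label{cover}
In $W\lambda$, the elements covering $\mu$ are the $\mu - \alpha_i$ with $(\mu, \alpha_i^{\vee}) = 1$, and the elements covered by $\mu$ are the $\mu + \alpha_i$ with $(\mu, \alpha_i^{\vee}) = -1$.
\end{prop}

\begin{proof}
By \eqref{length} and Lemma~\ref{shortest}, $\mu \mp \alpha_i$ lies in $W\lambda$ exactly when $(\mu, \alpha_i^{\vee}) = \pm 1$. Two weights that differ by a simple root clearly form a covering relation. Conversely, let $\mu < \nu$ in $W\lambda$. The two vectors have equal length, so $(\mu, \mu - \nu) = \frac{1}{2} \|\mu - \nu\|^2 > 0$. Hence some $\alpha_i$ occurring in $\mu - \nu$ has $(\mu, \alpha_i) > 0$. Then $\mu - \alpha_i \in W\lambda$ and $\mu < \mu - \alpha_i \leq \nu$. If $\nu$ covers $\mu$, this forces $\nu = \mu - \alpha_i$.
\end{proof}

Propositions~\ref{lattice} and \ref{cover} justify the definitions of $P_{\lambda}$ and of the labels $\alpha(p) = p_* - p$ given in the introduction. Let $\phi \colon J(P_{\lambda}) \to W\lambda$ be the lattice isomorphism of (F4).

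\begin{prop} \label{labels}
For all $I \in J(P_{\lambda})$, we have $\phi(I) = \lambda - \sum_{p \in I} \alpha(p)$. Consequently, $f^i(I) = x_i(\phi(I))$, and \eqref{max} holds.
\end{prop}

\begin{proof}
We have $\phi(\varnothing) = \lambda$. Let $p \in \min(P_{\lambda} \setminus I)$, and let $D$ be the order ideal generated by $p$, so that $\phi(D) = p$ and $\phi(D \setminus \{p\}) = p_*$. Since $I \cup D = I \cup \{p\}$ and $I \cap D = D \setminus \{p\}$, equation \eqref{valuation} gives $\phi(I \cup \{p\}) + p_* = \phi(I) + p$. That is, $\phi(I \cup \{p\}) = \phi(I) - \alpha(p)$, and the formula follows by induction. Finally, \eqref{max} is the $i$th coordinate of the equation $\phi(I \cup I') = \phi(I) \vee \phi(I')$.
\end{proof}

The following remark serves only to reconcile definitions and is not used in the proofs.

\begin{rem} \label{words}
In \cite[\S 2]{RW}, the heap is built from the word of simple reflections along a maximal chain of $W\lambda$. Its order is generated by placing each letter below every later letter with which it does not commute. By Proposition~\ref{labels}, that word lists the labels along a linear extension of $P_{\lambda}$. So the two constructions agree provided that incomparable elements have orthogonal labels, and covering pairs have distinct, nonorthogonal labels.

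To check this, suppose that $p$ and $q$ are incomparable or that $q$ covers $p$. Let $K$ be the order ideal they generate, and put $I := K \setminus \{p, q\}$ and $\mu := \phi(I)$. Applying Proposition~\ref{cover} to the covering relation $I \cup \{p\} \subset K$ gives
\[
(\mu, \alpha(q)^{\vee}) = 1 + (\alpha(p), \alpha(q)^{\vee}).
\]
The left side is at most $1$, so $\alpha(p) \neq \alpha(q)$. The labels are orthogonal exactly when $\mu - \alpha(q) \in W\lambda$, that is, when a second order ideal lies strictly between $I$ and $K$. This can only be $I \cup \{q\}$, which is an order ideal exactly when $p$ and $q$ are incomparable.
\end{rem}

\section{Proofs of Theorems 1.2 and 1.4}

For $p \in P_{\lambda}$ with label $\alpha_i$, write $\omega(p) := \omega_i$. Recall that
\[
\eta(I) = \sum_{p \in \max I} \omega(p), \qquad G(I) = \frac{1}{2} \sum_{p \in \max I} (\alpha(p), \alpha(p)), \qquad H(I) = (\phi(I), \eta(I)).
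\]
Both theorems come from the two lemmas below, which hold for every $I \in J(P_{\lambda})$.

\begin{lem} \label{linear}
We have $\phi(I) = \eta(\Psi(I)) - \eta(I)$.
\end{lem}

\begin{proof}
The order ideals covering $I$ are obtained by adding an element $p$ of $\min(P_{\lambda} \setminus I) = \max \Psi(I)$, and they have weights $\phi(I) - \alpha(p)$. Those covered by $I$ are obtained by removing an element $p$ of $\max I$, and they have weights $\phi(I) + \alpha(p)$. By Proposition~\ref{cover}, the labeling therefore maps $\max \Psi(I)$ bijectively onto the $\alpha_i$ with $(\phi(I), \alpha_i^{\vee}) = 1$, and $\max I$ bijectively onto the $\alpha_i$ with $(\phi(I), \alpha_i^{\vee}) = -1$. The remaining pairings vanish by Lemma~\ref{shortest}. Now substitute into $\phi(I) = \sum_i (\phi(I), \alpha_i^{\vee}) \omega_i$.
\end{proof}

\begin{lem} \label{quadratic}
We have $\bigl( \phi(I) - \phi(\Psi(I)), \, \eta(\Psi(I)) \bigr) = G(\Psi(I))$.
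\end{lem}

\begin{proof}
Let $A := \max \Psi(I) = \min(P_{\lambda} \setminus I)$. Everything strictly below an element of $A$ lies in $I$, so $I \cup \Psi(I)$ is the disjoint union of $I$ and $A$. Let $p \in A$ have label $\alpha_i$. The labels in $A$ are distinct, as we just saw, so \eqref{max} gives
\[
\max \{ f^i(I), f^i(\Psi(I)) \} = f^i(I \cup A) = f^i(I) + 1.
\]
Thus $f^i(\Psi(I)) = f^i(I) + 1$, and $\alpha_i$ has coefficient $1$ in $\phi(I) - \phi(\Psi(I))$. The inner product of this vector with $\omega(p) = \omega_i$ is therefore $\frac{1}{2} (\alpha_i, \alpha_i)$. Sum over $p \in A$.
\end{proof}

\subsection{Order Ideal Cardinality}

By Lemma~\ref{linear}, the vectors $\phi(I)$ sum to zero over each orbit of $\Psi$. By Proposition~\ref{labels},
\[
f^i(I) = 2 \frac{(\lambda - \phi(I), \omega_i)}{(\alpha_i, \alpha_i)}.
\]
Averaging over an orbit proves Theorem~\ref{mainorder}. Since $|I| = \sum_i f^i(I)$ and $\rho = \sum_i \omega_i$, Corollary~\ref{cororder} follows. \qed

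\subsection{Antichain Cardinality}

Every weight of $V$ has the same length as $\lambda$. Applying Lemma~\ref{linear} and then Lemma~\ref{quadratic}, we find
\begin{align*}
(\lambda, \lambda) = (\phi(I), \phi(I)) &= \bigl( \phi(I), \eta(\Psi(I)) \bigr) - H(I) \\
&= G(\Psi(I)) + H(\Psi(I)) - H(I).
\end{align*}
Over an orbit the terms in $H$ cancel, so $G$ is $(\lambda, \lambda)$-mesic. If all roots have length $\Omega$, then $G(I) = \frac{1}{2} \Omega^2 \, |\max I|$, and Theorem~\ref{mainanti} follows. \qed

\section{Acknowledgments}

The closest earlier work is that of Rush and Wang \cite{RW}, to whom the theorems belong. The cancellations in section 3 are theirs, written here for all labels at once, and so is the use of the common length of the weights. The underlying balance between addable and removable elements along an orbit was isolated by Striker \cite{Striker} and developed into a general method in \cite{DHPP}.

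Lemma~\ref{shortest} is classical; compare Borcherds \cite[\S 1.2]{Borcherds} and Geck \cite[\S 4.2]{Geck}. The distributivity of $W\lambda$ and the labeling in Proposition~\ref{labels} are due to Proctor \cite{Proctor}. Other proofs of distributivity were given by Stembridge \cite{Stembridge} and by Pfeiffer and R\"ohrle \cite{PR}.

The proof of Proposition~\ref{lattice} is an instance of the principle that the minimizers of a submodular function form a lattice (see Topkis \cite{Topkis}). Obtuse angles between basis vectors are put to related uses by Stembridge \cite{Stembridge3}, for meets of dominant weights, and by McKilliam, Grant, and Clarkson \cite{MGC}, for the closest vector problem. The contribution of this article is to apply that principle to minuscule weights, where it takes over the work of the theory of heaps and of the Rush--Shi theorem.

\end{document}
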